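\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal B}
\newcommand{\x}{\mathbf x}
\DeclareMathOperator{\Sym}{Sym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Solutions without symmetry in the ball]{Solutions without symmetry and the symmetry groups of bubbling for an almost critical problem in the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the problem $-\Delta u=|u|^{2^*-2-\e}u$ in the unit ball of $\R^N$, $N\geq3$, with zero boundary values and $\e>0$ small. We prove that it has solutions with no symmetry at all: $u\circ g\neq\pm u$ for every orthogonal map $g$ other than the identity. More generally, we determine all the groups which occur as the full symmetry group of a multi-bubble solution. Up to conjugation they are exactly the groups $\Gamma\times O(N-\ell)$, where $0\le\ell\le N$ and $\Gamma$ is a finite subgroup of $O(\ell)$. In particular every finite subgroup of $O(N)$ occurs, in every dimension. The solutions consist of a tall tower of bubbles near the centre and of many shorter towers near the boundary, whose directions almost minimize a Riesz-type energy on the sphere.
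\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the symmetries of the solutions of
\begin{equation}\label{pb}
\begin{cases}
-\Delta u=|u|^{2^*-2-\e}u&\text{in }\B,\\
u=0&\text{on }\partial\B,
\end{cases}
\end{equation}
where $\B$ is the unit ball of $\R^N$, $N\geq3$, $2^*=\frac{2N}{N-2}$ and $\e>0$ is small. The problem is invariant under $O(N)$ and under $u\mapsto-u$. We write
\[
\Sym(u):=\{g\in O(N):u\circ g=u\}.
\]

The simplest solutions inherit much of this invariance. Positive solutions are radial \cite{GNN}. Least energy nodal solutions are not radial \cite{AP}, but they are axially symmetric \cite{BWW}. When the nonlinearity has a convex derivative, axial symmetry holds for all solutions of Morse index at most $N$ \cite{PaW}.

The known sign-changing solutions which blow up as $\e\to0$ are also very symmetric. They include towers of concentric bubbles \cite{PW,MuPi}, pairs of bubbles and alternating polygons \cite{BMP}, and three or four bubbles on a diameter \cite{BDP,BDP2}. Polygonal and aligned patterns for the Brezis--Nirenberg problem are constructed in \cite{PRV2,PRV3,Ra}. In these constructions for the ball, symmetry reduces the finite-dimensional problem to a few variables.

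Our starting point is the work of Rago, Vaira and Wu \cite{RVW}. They prescribe the group $D_k\times O(N-2)$ and look for a positive bubble at the origin surrounded by $k$ negative ones on a regular polygon. They find a strong rigidity. The pattern exists for $k=2$, it exists for $k=3$ exactly when $N\geq13$, and it never exists for $k\geq4$. This raises a general question: \emph{which symmetry types can the solutions of \eqref{pb} have, and must they have any symmetry at all?}

Working in a space of invariant functions does not answer this question, since it gives no upper bound for $\Sym(u)$. For the scalar field equation in the plane, solutions without symmetry were obtained by Ao, Musso, Pacard and Wei \cite{AMPW}, who arranged exponentially decaying spikes along large networks. The pure power equation in a ball has no such building block, and we know of no earlier solution of it with trivial symmetry group.

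We answer the question in the class of multi-bubble solutions. Let $PU_{\delta,\xi}$ be the projection onto $H^1_0(\B)$ of the bubble \eqref{bubble}. For a list $\x=(\sigma_i,\delta_i,\xi_i)_{i=1}^K$ with $\sigma_i=\pm1$, $\delta_i>0$ and $\xi_i\in\B$, put $V_\x:=\sum_i\sigma_iPU_{\delta_i,\xi_i}$. A sequence of lists of the same length is \emph{admissible} if
\begin{equation}\label{adm}
\frac{\delta_i}{1-|\xi_i|}\to0,\qquad
\frac{\delta_i}{\delta_j}+\frac{\delta_j}{\delta_i}+\frac{|\xi_i-\xi_j|^2}{\delta_i\delta_j}\to\infty\quad(i\neq j).
\end{equation}
Solutions $u_\e$ of \eqref{pb}, with $\e\to0$, form a \emph{$K$-bubble family} if $u_\e-V_{\x_\e}\to0$ in $H^1_0(\B)$ for some admissible lists $\x_\e$ of length $K$. No rates of concentration are assumed, and the centres may collide or approach the boundary.

\begin{theorem}[Existence]\label{thm:main}
Let $N\geq3$ and $0\leq\ell\leq N$. Let $\Gamma$ be a finite subgroup of $O(\ell)$, and put $\mathcal G:=\Gamma\times O(N-\ell)$. For every sufficiently large integer $K$ there is $\e_K>0$ such that \eqref{pb} has a $K$-bubble family of sign-changing solutions $u_\e$, $0<\e<\e_K$, with
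\[
\Sym(u_\e)=\mathcal G .
\]
Moreover, $u_\e\circ g\neq-u_\e$ for every $g\in O(N)$.
\end{theorem}

No other group can occur.

\begin{theorem}[Nonexistence]\label{thm:conv}
Let $N\geq3$ and let $u_\e$ be a $K$-bubble family of solutions of \eqref{pb}. For $\e$ small, $\Sym(u_\e)$ is conjugate to $\Gamma\times O(N-\ell)$ for some $\ell\leq\min\{K,N\}$ and some finite subgroup $\Gamma$ of $O(\ell)$.
\end{theorem}

Families with different $K$ have different limit energies. So the choice $\ell=N$, $\Gamma=\{\mathrm{id}\}$ gives the following consequence.

\begin{corollary}\label{cor}
Let $N\geq3$. For every small $\e>0$, problem \eqref{pb} has a solution $u$ such that $u\circ g\neq\pm u$ for all $g\in O(N)\setminus\{\mathrm{id}\}$. The number of such solutions with distinct energies tends to infinity as $\e\to0$.
\end{corollary}

Let us compare these results with \cite{RVW}. There is no dimensional threshold in Theorem~\ref{thm:main}, and it includes groups without reflections, such as the rotation groups of the regular polyhedra in $\R^3$. The rigidity found in \cite{RVW} comes from the assumption that the central blow-up point carries a single bubble. In the reduced problem, the equation for the central scale bounds the total interaction with the negative bubbles by $1$. For a tower of height $n$ the bound becomes $n$, and then every polygon occurs (Remark~\ref{rmk:polygon}).

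We also point out the limits of the results. Our solutions contain towers, and we do not know whether all symmetry can be broken with simple blow-up points only. Theorem~\ref{thm:conv} does not cover families modelled on sign-changing entire solutions.

The proof of Theorem~\ref{thm:main} has three steps. First, a tower of height $w$ behaves like one bubble whose logarithmic term in the reduced energy is multiplied by $w$. Second, a central tower of large height $n$ pushes the other towers to a distance of order $n^{-1/N}$ from the boundary. There their directions are governed by a Riesz energy with exponent $N$. Third, we give different heights to different $\Gamma$-orbits, so that a symmetry must preserve each orbit. An additional symmetry would then confine all the directions to $|\Gamma|$ hyperplanes. This costs too much Riesz energy when there are many orbits.

Several ingredients come from earlier work. The tower ansatz and its expansion follow \cite{PW,MuPi}, and towers at two points appear in \cite{GMP} for pierced domains. Negative bubbles held near the boundary by a positive one occur for the Brezis--Nirenberg problem in \cite{MRV,PRV3}. The use of local Poho\v zaev identities in a reduction is in the spirit of \cite{PWY}. The growth of hypersingular Riesz energies is studied in \cite{KS}. We prove the versions that we need.

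In Section~\ref{sec:red} we carry out the reduction for several towers. In Section~\ref{sec:sphere} we pass to a problem on the sphere and construct solutions. Theorems~\ref{thm:main} and \ref{thm:conv} are proved in Sections~\ref{sec:ex} and \ref{sec:non}. The Appendix contains three technical lemmas.

\section{Setting and the reduced problem}\label{sec:red}
\subsection{Setting}
Put $s:=N-2$, $p:=2^*-1$ and $f_\e(t):=|t|^{p-1-\e}t$. We denote by $\langle u,v\rangle=\int\nabla u\cdot\nabla v$ the scalar product of $H^1_0(\B)$ and of $D^{1,2}(\R^N)$, by $\|\cdot\|$ its norm, and by $|\cdot|_r$ the $L^r$ norm. The solutions of \eqref{pb} are the critical points of
\[
J_\e(u):=\frac12\|u\|^2-\frac1{2^*-\e}\int_\B|u|^{2^*-\e}.
\]
The Green function is normalized as
\[
G(x,y)=|x-y|^{-s}-H(x,y),\qquad H(x,y)=\big(|x-y|^2+(1-|x|^2)(1-|y|^2)\big)^{-s/2}.
\]
The bubbles and their derivatives are
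\begin{equation}\label{bubble}
U_{\delta,\xi}(x):=\alpha_N\Big(\frac{\delta}{\delta^2+|x-\xi|^2}\Big)^{s/2},\qquad
Z^0_{\delta,\xi}:=\delta\partial_\delta U_{\delta,\xi},\qquad Z^l_{\delta,\xi}:=\delta\partial_{\xi_l}U_{\delta,\xi},
\end{equation}
where $\alpha_N=(Ns)^{s/4}$ and $1\le l\le N$. Let $U:=U_{1,0}$, and let $Z^l:=Z^l_{1,0}$. Then $-\Delta U=U^p$. The functions $Z^0,\dots,Z^N$ are mutually orthogonal and span the kernel of $-\Delta-pU^{p-1}$ in $D^{1,2}(\R^N)$, see \cite{R,BE}. We set
\[
A:=\int_{\R^N}U^{2^*},\qquad \omega:=\frac A{2^*},\qquad \mathtt b:=\alpha_N\int_{\R^N}U^p .
\]
For $\xi$ in a compact subset of $\B$, the harmonic function $U_{\delta,\xi}-PU_{\delta,\xi}$ satisfies
\begin{equation}\label{proj}
U_{\delta,\xi}-PU_{\delta,\xi}=\alpha_N\delta^{s/2}H(\cdot,\xi)+O(\delta^{s/2+2})\quad\text{in }C^2(\overline\B).
\end{equation}
Its derivatives $\delta\partial_\delta$ and $\partial_\xi$ are $O(\delta^{s/2})$ in the same norm. Both facts follow by looking at the boundary values.

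Given a list $\x$, we write $U_i$ and $Z_i^l$ for the functions \eqref{bubble} with parameters $(\delta_i,\xi_i)$. Let $\mathcal K_\x$ be the span of the $PZ_i^l$, and let $\Pi^\perp$ be the orthogonal projection onto $\mathcal K_\x^\perp\subset H_0^1(\B)$. Along an admissible sequence, $\|PU_i-U_i\|+\|PZ_i^l-Z_i^l\|\to0$. In addition, the Gram matrix of the $PZ^l_i$ tends to a positive diagonal matrix.

\subsection{The reduced function}
Fix integers $M\geq0$ and $w_0,\dots,w_M\geq1$, and put $K:=\sum_bw_b$. We use $M+1$ towers, indexed by $b=0,\dots,M$. The tower $b$ consists of the bubbles $i=(b,j)$, $1\leq j\leq w_b$, with signs
\[
\sigma_{0,j}=(-1)^{j-1},\qquad\sigma_{b,j}=(-1)^j\quad(b\geq1).
\]
Let $\mathcal M$ be the open set of the parameters $(q,\xi,\tau,z)$, where $q_b>0$, the points $\xi_b\in\B$ are distinct, and $\tau_{b,j}>0$, $z_{b,j}\in\R^N$ for $1\leq j<w_b$. With $\kappa:=\omega\e/\mathtt b$, we define
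\begin{equation}\label{param}
\begin{aligned}
\delta_{b,1}^{s/2}&=\kappa^{1/2}q_b,&\qquad\xi_{b,1}&=\xi_b,\\
\delta_{b,j+1}^{s/2}&=\kappa\,\tau_{b,j}(1+|z_{b,j}|^2)^{s/2}\delta_{b,j}^{s/2},&\xi_{b,j+1}&=\xi_{b,j}+\delta_{b,j}z_{b,j}.
\end{aligned}
\end{equation}
Thus $\delta_{b,j}$ has order $\e^{(2j-1)/s}$. On compact subsets of $\mathcal M$ the resulting lists $\x$ are admissible as $\e\to0$. We abbreviate $V=V_\x$ and $\mathcal K=\mathcal K_\x$.

The reduced function is
\begin{equation}\label{Xi}
\Xi:=\Psi(q,\xi)+\sum_{b=0}^M\sum_{j=1}^{w_b-1}\Big[\tau_{b,j}-(w_b-j)\log\tau_{b,j}-\frac s2(w_b-j)\log(1+|z_{b,j}|^2)\Big],
\end{equation}
where
\begin{equation}\label{Psi}
\Psi(q,\xi):=\sum_{b=0}^M\Big[\frac12q_b^2H(\xi_b,\xi_b)-w_b\log q_b\Big]+\sum_{b=1}^Mq_0q_bG(\xi_0,\xi_b)-\sum_{1\leq b<c\leq M}q_bq_cG(\xi_b,\xi_c).
\end{equation}

\begin{proposition}\label{prop:red}
Let $\mathcal C\subset\mathcal M$ be compact. For $\e$ small and for parameters in $\mathcal C$, there is a unique $\phi$ in a fixed small ball of $\mathcal K^\perp$ such that $\Pi^\perp\nabla J_\e(V+\phi)=0$. It is of class $C^1$ in the parameters, and $\|\phi\|=o(\sqrt\e)$. The function $\widetilde J_\e:=J_\e(V+\phi)$ has the following properties.
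\begin{enumerate}[label=(\roman*)]
\item At a critical point of $\widetilde J_\e$, the function $V+\phi$ solves \eqref{pb}.
\item There are constants $C_\e$ such that $F_\e:=(\widetilde J_\e-C_\e)/(\omega\e)$ tends to $\Xi$ uniformly on $\mathcal C$.
\item The derivatives of $F_\e$ with respect to $q$, $\xi$ and $\tau$ tend to those of $\Xi$ uniformly on $\mathcal C$.
\end{enumerate}
\end{proposition}

We shall not need the convergence of the derivatives with respect to $z$.

\begin{proof}
All estimates below are uniform on $\mathcal C$.

\emph{Step 1: the error.} At each point of $\B$, let $\mu_1$ be the largest of the $U_i$. Let $\mu_2$ be $\sqrt\e$ plus the second largest of them (or just $\sqrt\e$ if $K=1$). Since $\mu_1\geq c\sqrt\e$ in $\B$, we have $\mu_2\leq C\mu_1$. By \eqref{proj},
\begin{equation}\label{dom}
V=\sigma_iU_i+O(\mu_2)\quad\text{on the set where }U_i=\mu_1 .
\end{equation}
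For $i\neq j$, the second quantity in \eqref{adm}, which we call $\rho_{ij}$, is at least $c\e^{-2/s}$. The standard bound $\int(U_iU_j)^{2^*/2}\leq C\rho_{ij}^{-N/2}\log\rho_{ij}$ (see \cite{Ba}) and a direct integration give
\[
\int_\B(U_iU_j)^{2^*/2}+\int_\B(\sqrt\e\,U_i)^{2^*/2}\leq C\e^{2^*/2}|\log\e| .
\]
Hence $|\mu_1\mu_2|_{2^*/2}\leq C\e|\log\e|$. Since $|\mu_1|_{2^*}\le C$, H\"older's inequality yields
\begin{equation}\label{key}
\int_\B\mu_1^{2^*-a}\mu_2^a\leq C(\e|\log\e|)^{\min\{a,2^*/2\}}\qquad(1\leq a\leq2^*).
\end{equation}
In particular this integral is $o(\e)$ when $a>1$.

By \eqref{dom}, $|f_0(V)-\sum\sigma_iU_i^p|\leq C\mu_1^{p-1}\mu_2$. Since $|V|\leq\e^{-C}$, we also have $|f_\e(V)-f_0(V)|\leq C\e|\log\e|(1+|V|^p)$. We take the $L^{2^*/p}$ norm and use \eqref{key} with $a=2^*/p$. This gives
\begin{equation}\label{err}
\|\nabla J_\e(V)\|\leq C(\e|\log\e|)^{\min\{1,p/2\}}=o(\sqrt\e).
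\end{equation}

\emph{Step 2: the remainder.} By Lemma~\ref{lem:lin}, $\Pi^\perp J_\e''(V)$ has a uniformly bounded inverse on $\mathcal K^\perp$. Moreover, $J_\e''$ is uniformly continuous on bounded sets, uniformly in $\e$. The contraction principle gives a unique small $\phi$, with $\|\phi\|\leq C\|\nabla J_\e(V)\|$. The implicit function theorem shows that $\phi$ is $C^1$. For $u:=V+\phi$ we have
\begin{equation}\label{mult}
\nabla J_\e(u)=\sum_{i,l}c_{il}PZ_i^l,\qquad |c_{il}|=o(\sqrt\e),\qquad\widetilde J_\e=J_\e(V)+o(\e).
\end{equation}

By \eqref{param}, the $(\delta_i,\xi_i)$ are local coordinates on $\mathcal M$. Let $\partial$ be one of the derivatives $\delta_i\partial_{\delta_i}$ or $\delta_i\partial_{(\xi_i)_l}$. Differentiating the orthogonality conditions, we find
\[
\partial\widetilde J_\e=\sum_{i,l}c_{il}\big(\langle PZ_i^l,\partial V\rangle-\langle\partial PZ_i^l,\phi\rangle\big).
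\]
The matrix of this linear system in the $c_{il}$ tends to an invertible diagonal matrix. This proves (i).

\emph{Step 3: the energy.} By \eqref{dom},
\[
|V|^{2^*}=\sum_iU_i^{2^*}+2^*\sum_i\sigma_iU_i^p(V-\sigma_iU_i)+O(\mu_1^{p-1}\mu_2^2+\mu_1\mu_2^p).
\]
We have $\sum_i\sigma_i\int_\B U_i^pV=\|V\|^2$ and $\int_\B U_i^{2^*}=A+o(\e)$. So \eqref{key} gives
\[
J_0(V)=K(A-\omega)-\tfrac12\|V\|^2+o(\e).
\]
We compute the products $\langle PU_i,PU_j\rangle=\int_\B U_i^pPU_j$ by rescaling at the more concentrated bubble and using \eqref{proj}. Up to $o(\e)$, they are
\[
\begin{aligned}
\|PU_{b,1}\|^2&=A-\omega\e q_b^2H(\xi_b,\xi_b),&\|PU_{b,j}\|^2&=A\quad(j\geq2),\\
\langle PU_{b,1},PU_{c,1}\rangle&=\omega\e q_bq_cG(\xi_b,\xi_c)\quad(b\neq c),\qquad&\langle PU_{b,j},PU_{b,j+1}\rangle&=\omega\e\tau_{b,j},
\end{aligned}
\]
and all the other products are $o(\e)$. Next, expanding in $\e$,
\[
J_\e(V)-J_0(V)=-\frac{\e KA}{(2^*)^2}+\frac\e{2^*}\int_\B|V|^{2^*}\log|V|+o(\e).
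\]
By \eqref{dom}, the last integral differs from $\sum_i\int_\B U_i^{2^*}\log U_i$ by at most $C|\log\e|\int_\B\mu_1^p\mu_2=o(1)$. Finally,
\[
\int_\B U_i^{2^*}\log U_i=\int_{\R^N} U^{2^*}\log U-A\log\delta_i^{s/2}+o(1).
\]
Inserting \eqref{param} and using \eqref{mult}, we obtain (ii).

\emph{Step 4: the derivatives.} Each derivative in (iii) moves a block $\mathcal I=\{(b,j):j\geq j_0\}$ and leaves the other bubbles fixed. Put $\xi_*:=\xi_{b,j_0}$. There are two cases.
\begin{itemize}[leftmargin=2em]
\item The derivatives $\frac s2q_b\partial_{q_b}$ (with $j_0=1$) and $\frac s2\tau_{b,j_0-1}\partial_{\tau_{b,j_0-1}}$ (with $j_0>1$) dilate the block about $\xi_*$. In this case put $X:=x-\xi_*$ and $\mathcal A:=X\cdot\nabla+\frac s2$.
\item The derivative $\mathbf e\cdot\nabla_{\xi_b}$ (with $j_0=1$) translates the block. In this case put $X:=\mathbf e$ and $\mathcal A:=\mathbf e\cdot\nabla$.
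\end{itemize}
Let $\partial$ be any of these derivatives. Then $\partial U_i=-\mathcal AU_i$ and $\partial Z_i^l=-\mathcal AZ_i^l$ for $i\in\mathcal I$.

If $j_0=1$, let $\rho$ be a fixed radius, small compared with the distances between the towers and to $\partial\B$. If $j_0>1$, let $\rho:=(\delta_{b,j_0-1}\delta_{b,j_0})^{1/2}$. In both cases, for $k=0,1,2$,
\begin{equation}\label{neck}
\begin{aligned}
|\nabla^kU_i|&\leq C\sqrt\e\,\rho^{s/2}|x-\xi_*|^{-s-k}&&\text{if }i\in\mathcal I,\ |x-\xi_*|\geq\rho,\\
|\nabla^kU_i|&\leq C\sqrt\e\,\rho^{-s/2-k}&&\text{if }i\notin\mathcal I,\ |x-\xi_*|\leq2\rho .
\end{aligned}
\end{equation}
Fix $\chi_0\in C_c^\infty(B_2)$ equal to $1$ on $B_1$. Put $\chi:=\chi_0((x-\xi_*)/\rho)$ and $D:=\partial+\chi\mathcal A$. By \eqref{mult} and elliptic regularity, $u\in H^2_{\rm loc}$. Hence $Du\in H^1_0(\B)$. We claim that
\begin{equation}\label{comm}
J_\e'(u)[Du]=o(\e).
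\end{equation}
Indeed, $DU_i=(\chi-1)\mathcal AU_i$ for $i\in\mathcal I$, and $DU_i=\chi\mathcal AU_i$ otherwise. So \eqref{neck} and \eqref{proj} give $\|DV\|\leq C\sqrt\e$.

To estimate $D\phi$, put $h:=-\Delta Z_i^l$ and let $\mathcal A^*$ be the formal $L^2$ adjoint of $\mathcal A$. Then $\partial h=\mathcal A^*h$ for $i\in\mathcal I$, and $\partial h=0$ otherwise. Differentiating the identity $\int_\B h\phi=0$, we get
\[
\langle PZ_i^l,D\phi\rangle=\int_\B\phi\,\mathcal A^*\big((\chi-\mathbf 1_{\mathcal I}(i))h\big).
\]
We have $|h|\leq CU_i^p$ and $|\nabla h|\leq CU_i^p/(\delta_i+|x-\xi_i|)$. Also, $\rho+|x-\xi_*|\leq C(\delta_i+|x-\xi_i|)$ on the support of $\chi-\mathbf 1_{\mathcal I}(i)$. So the factor multiplying $\phi$ is bounded by $CU_i^p$, and $|\langle PZ_i^l,D\phi\rangle|\leq C\|\phi\|$. Together with \eqref{mult}, these bounds prove \eqref{comm}.

Consequently $\partial\widetilde J_\e=-J_\e'(u)[\chi\mathcal Au]+o(\e)$. Integration by parts gives
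\[
J_\e'(u)[\chi\mathcal Au]=\int\Big[(\nabla\chi\cdot\nabla u)\mathcal Au-(X\cdot\nabla\chi)\Big(\frac{|\nabla u|^2}2-\frac{|u|^{2^*-\e}}{2^*-\e}\Big)\Big]+\frac{\iota\,\e s}{2(2^*-\e)}\int\chi|u|^{2^*-\e},
\]
where $\iota=1$ for dilations and $\iota=0$ for translations. The last integral tends to $|\mathcal I|A$. The first one is an integral over the annulus $\rho<|x-\xi_*|<2\rho$.

Since $\|\phi\|=o(\sqrt\e)$, the function $\e^{-1/2}\rho^{s/2}u(\xi_*+\rho x)$ converges in $H^1(B_2\setminus B_1)$, uniformly on $\mathcal C$. If $j_0=1$, the limit is a fixed multiple of $\sum_c\sigma_{c,1}q_cG(\xi_b+\rho x,\xi_c)$. If $j_0>1$, it has the form $c_1+c_2|x|^{-s}$, where the two terms come from the bubbles $(b,j_0-1)$ and $(b,j_0)$. In both cases the limit depends continuously on the parameters. In the first integral, therefore, the term containing $|u|^{2^*-\e}$ is $o(\e)$, and the quadratic terms divided by $\e$ converge uniformly.

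Thus $\partial F_\e$ converges to a continuous function, uniformly on compact subsets of $\mathcal M$. By (ii), this function is $\partial\Xi$.
\end{proof}

By uniqueness, $\phi$ is equivariant and $\widetilde J_\e$ is invariant under $O(N)$. The same holds for permutations of the towers $b\geq1$ of equal height.

\section{Reduction to a problem on the sphere}\label{sec:sphere}
\subsection{Symmetric configurations}
Fix $\mathcal G=\Gamma\times O(N-\ell)$, acting on $\R^\ell\times\R^{N-\ell}$. Fix also an integer $m\geq0$ and heights $W_1,\dots,W_m\geq1$. Let
\[
\Theta:=\big\{\theta\in(\mathbb S^{\ell-1})^m:\text{ the points }\gamma\theta_a,\ \gamma\in\Gamma,\ 1\leq a\leq m,\text{ are distinct}\big\}.
\]
We assume that $\Theta$ is not empty. This is always the case if $\ell\geq2$, and also if $m=\ell\leq1$.

We use $M=m|\Gamma|$ outer towers, indexed by $b=(a,\gamma)$, with $w_b:=W_a$ and $\theta_b:=\gamma\theta_a$. The central tower has height $w_0=n$. Let $\mathcal M^{\mathcal G}\subset\mathcal M$ be the set of parameters such that:
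\begin{itemize}[leftmargin=2em]
\item $\xi_0$ and the $z_{0,j}$ are fixed by $\mathcal G$;
\item the tower $(a,\gamma)$ has parameters $(q_a,\gamma\xi_a,\tau_{a,j},\gamma z_{a,j})$, with $\xi_a,z_{a,j}\in\R^\ell$.
\end{itemize}
This is the fixed set of a linear action of $\mathcal G$ which preserves $\widetilde J_\e$. Hence a critical point of $\widetilde J_\e$ on $\mathcal M^{\mathcal G}$ is a critical point on $\mathcal M$. The corresponding solution is $\mathcal G$-invariant.

On $\Theta$ we define
\begin{equation}\label{E}
\mathcal E(\theta):=\frac{2s}{N^2}\sum_{1\le b<c\le M}\frac{w_bw_c}{|\theta_b-\theta_c|^N}+\frac s2\Big|\sum_{b=1}^Mw_b\theta_b\Big|^2 .
\end{equation}
Its sublevel sets are compact.

\subsection{A tall central tower}
Put $\eta:=n^{-1/N}$. On $\mathcal M^{\mathcal G}$ we use the variables $\theta$ and $y=(\alpha,\zeta,(r_b,t_b))$ defined by
\begin{equation}\label{scal}
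q_0=\sqrt n+\alpha,\qquad\xi_0=\frac\zeta{\sqrt n},\qquad q_b=\eta^{s/2}r_b,\qquad\xi_b=(1-\eta t_b)\theta_b .
\end{equation}
Here $\zeta$ is fixed by $\mathcal G$, and $r_b,t_b>0$ are constant along each orbit.

\begin{lemma}\label{lem:exp}
Let $\Theta'\subset\Theta$ be compact. For $n$ large and $\theta$ near $\Theta'$, the function $\Psi(\cdot,\theta)$ has a nondegenerate local minimum point $y_n(\theta)$, which is smooth in $\theta$. Moreover, for some constants $c_n$,
\[
f_n(\theta):=\Psi(y_n(\theta),\theta)=c_n-\frac1n\big(\mathcal E(\theta)+o(1)\big)\qquad\text{uniformly on }\Theta'\text{ as }n\to\infty .
\]
\end{lemma}

\begin{proof}
The explicit formula for $G$ shows that $G(x,(1-d)\theta_b)/d$ is smooth for $(x,d)$ near $(0,0)$. At $d=0$ it equals $s(1-|x|^2)|\theta_b-x|^{-N}$, whose gradient at $x=0$ is $sN\theta_b$. Similarly, for $b\neq c$, the quotient
\[
\frac{G((1-d)\theta_b,(1-d')\theta_c)}{dd'}
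\]
is smooth near $d=d'=0$, where it equals $2s|\theta_b-\theta_c|^{-N}$.

We split $\Psi$, up to an additive constant, as
\[
\Psi=\psi_n(y)+n^{-1/2}L_n(y,\theta)-n^{-1}S_n(y,\theta).
\]
Here $n^{-1}S_n$ is the last sum in \eqref{Psi}, and
\[
n^{-1/2}L_n:=\sum_{b\geq1}q_0q_b\big(G(\xi_0,\xi_b)-G(0,\xi_b)\big).
\]
The remaining part $\psi_n$ does not depend on $\theta$ and is even in $\zeta$. The function $L_n$ vanishes for $\zeta=0$. Since $\sqrt n\,\eta^{N/2}=1$, we have the following limits, locally in $C^2$ with respect to $y$ and uniformly in $\theta$:
\[
\begin{gathered}
\psi_n\to\psi:=\alpha^2+\frac s2|\zeta|^2+\sum_{b\geq1}\Big[\frac{r_b^2}{2(2t_b)^s}+sr_bt_b-w_b\log r_b\Big],\\
L_n\to sN\sum_{b\geq1}r_bt_b\,\theta_b\cdot\zeta,\qquad
S_n\to2s\sum_{1\le b<c}\frac{r_bt_br_ct_c}{|\theta_b-\theta_c|^N}.
\end{gathered}
\]

Each bracket in $\psi$ has a positive definite Hessian in the variables $(\log r_b,\log t_b)$. Its critical point is given by $r_b^2(2t_b)^{-s}=2r_bt_b$ and $Nr_bt_b=w_b$. So $\psi$ has a nondegenerate minimum point $y^*$, at which $\alpha=0$, $\zeta=0$ and $r_bt_b=w_b/N$.

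For $n$ large, $\psi_n$ and $\Psi(\cdot,\theta)$ are uniformly convex in a fixed neighbourhood of $y^*$. There they have minimum points $y_n^0$ and $y_n(\theta)$, with $y_n(\theta)-y_n^0=O(n^{-1/2})$. The $\zeta$-component of $y^0_n$ is zero by evenness. Hence $L_n(y^0_n,\theta)=0$, and $\nabla_y L_n(y^0_n,\theta)$ has only a $\zeta$-component.

Let $c_n$ be $\psi_n(y_n^0)$ plus the additive constant. Locally uniformly in $h$,
\[
n\big(\Psi(y_n^0+n^{-1/2}h,\theta)-c_n\big)\to\frac12D^2\psi(y^*)[h,h]+s\sum_{b\geq1}w_b\theta_b\cdot h_\zeta-\frac{2s}{N^2}\sum_{1\le b<c}\frac{w_bw_c}{|\theta_b-\theta_c|^N}.
\]
The vector $\sum_bw_b\theta_b$ is fixed by $\mathcal G$. So the minimum of the right-hand side is attained when $h_\zeta=-\sum_bw_b\theta_b$ and the other components of $h$ vanish. Its value is $-\mathcal E(\theta)$.
\end{proof}

\begin{proposition}\label{prop:ex}
For every sufficiently large $n$ and all small $\e$, depending on $n$, problem \eqref{pb} has a $\mathcal G$-invariant solution $u_\e=V+\phi$ as in Proposition~\ref{prop:red}. Its parameters stay in a compact subset of $\mathcal M^{\mathcal G}$. Its directions $\theta_\e$ satisfy $\mathcal E(\theta_\e)\leq\min_\Theta\mathcal E+1$.
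\end{proposition}

\begin{proof}
Let $\theta^*$ minimize $\mathcal E$. Choose a regular value $c$ of $\mathcal E$ with $\mathcal E(\theta^*)<c<\mathcal E(\theta^*)+1$. Then $\Theta':=\{\mathcal E\leq c\}$ is a compact manifold, with possibly empty boundary. By Lemma~\ref{lem:exp}, for every large $n$,
\begin{equation}\label{gap}
\max_{\partial\Theta'}f_n<f_n(\theta^*),\qquad\max_{\Theta'}f_n-\frac s2\log2<f_n(\theta^*).
\end{equation}
Fix such an $n$. Let $\tau^*_{b,j}:=w_b-j$, which is the nondegenerate minimum point of the corresponding bracket in \eqref{Xi}. On $\mathcal M^{\mathcal G}$ we use the coordinates
\[
v:=(y-y_n(\theta),\tau-\tau^*)\qquad\text{and}\qquad(\theta,z),
\]
where $z$ collects the independent variables $z_{0,j}$ and $z_{a,j}$. Put $\mathcal Z:=\Theta'\times\{|z|\leq1\}$.

For every $(\theta,z)\in\mathcal Z$, the point $v=0$ is a nondegenerate local minimum point of $\Xi$. By \eqref{Xi} and \eqref{gap},
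\[
\max_{\{0\}\times\partial\mathcal Z}\Xi<\Xi(0,\theta^*,0).
\]
Hence, for a sufficiently small closed ball $Y$ centred at $v=0$,
\begin{equation}\label{box}
v\cdot\nabla_v\Xi>0\ \text{ on }\partial Y\times\mathcal Z,\qquad
\max_{Y\times\partial\mathcal Z}\Xi<\min_{Y\times\{(\theta^*,0)\}}\Xi .
\end{equation}
The derivatives with respect to $v$ involve only $q$, $\xi$ and $\tau$. So, by Proposition~\ref{prop:red}, the inequalities \eqref{box} also hold for $F_\e$ when $\e$ is small. Lemma~\ref{lem:link} gives a critical point of $F_\e$ in the interior of $Y\times\mathcal Z$. Proposition~\ref{prop:red}(i) turns it into a solution.
\end{proof}

\begin{remark}\label{rmk:polygon}
Take $\ell=2$, let $\Gamma$ be the cyclic group of order $k\geq2$, and let $m=W_1=1$. Proposition~\ref{prop:ex} gives $k$ simple negative bubbles on a regular $k$-gon, around a tower of concentric bubbles at the origin whose outermost bubble is positive. The ansatz is invariant under a copy of $D_k\times O(N-2)$, and so is $\phi$. This works for all $k\ge2$ and $N\geq3$, provided that the tower is tall enough. By \cite{RVW}, it fails for a tower of height one when $k\geq4$, and when $k=3$ and $N\leq12$.
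\end{remark}

\section{Solutions with a prescribed symmetry group}\label{sec:ex}
From now on $W_a:=m+a$. These heights are distinct and comparable.

\begin{lemma}\label{lem:riesz}
Let $\ell\geq2$ and let $m$ be large, depending on $N$ and $\Gamma$. If $\mathcal E(\theta)\leq\min_\Theta\mathcal E+1$, then $\theta_1,\dots,\theta_m$ are not contained in a union of $|\Gamma|$ proper linear subspaces of $\R^\ell$.
\end{lemma}

\begin{proof}
If $\ell=2$, such a union meets the circle in at most $2|\Gamma|$ points, so it suffices to take $m>2|\Gamma|$. Let $\ell\geq3$. The constants below do not depend on $m$.

Choose a closed cap of $\mathbb S^{\ell-1}$ whose images under $\Gamma$ are disjoint. Place $m$ points in it at mutual distances at least $cm^{-1/(\ell-1)}$. All their images under $\Gamma$ are then separated in the same way. Since $N>\ell-1$, summation over dyadic shells gives
\[
\sum_{c\neq b}|\theta_b-\theta_c|^{-N}\leq Cm^{N/(\ell-1)}\quad\text{for each }b .
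\]
The last term of \eqref{E} is $O(m^4)$, and $N/(\ell-1)>1$. Therefore
\begin{equation}\label{up}
\min_\Theta\mathcal E\leq Cm^{3+\frac N{\ell-1}}.
\end{equation}

Suppose now that $\theta_1,\dots,\theta_m$ lie in $|\Gamma|$ great spheres of dimension $\ell-2$. The union of these spheres can be partitioned into at most $m/2$ sets of diameter at most $Cm^{-1/(\ell-2)}$. At least $m/2$ of the points share their set with another point. Hence $\mathcal E(\theta)\geq cm^{3+\frac N{\ell-2}}$. For $m$ large this exceeds the bound \eqref{up} by more than $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\ell\geq2$, fix $m$ as in Lemma~\ref{lem:riesz}. If $\ell\leq1$, take $m=\ell$. Let $n>2m+1$ be large, and let $u_\e=V_\x+\phi$ be given by Proposition~\ref{prop:ex}. This is a $K$-bubble family with $K=n+|\Gamma|\sum_aW_a$, so every large $K$ is obtained. It contains bubbles of both signs, hence $u_\e$ changes sign for small $\e$. Moreover, $\mathcal G\subset\Sym(u_\e)$.

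Suppose that $u_\e\circ g_\e=\varsigma u_\e$ along a sequence $\e\to0$, with $g_\e\in O(N)$ and $\varsigma=\pm1$. We have to prove that $\varsigma=1$ and that $g_\e\in\mathcal G$ for small $\e$.

Both $V_\x+\phi$ and $\varsigma(V_\x+\phi)\circ g_\e$ are decompositions of $u_\e$ as in Lemma~\ref{lem:dec}. So, for small $\e$, the map $g_\e$ permutes the bubbles, preserves their scales, and multiplies their signs by $\varsigma$. By \eqref{param}, it permutes the outermost bubbles. The map $g_\e$ is an isometry, and the towers shrink to points which stay apart. Hence it sends each tower onto a tower of the same height.

The central tower is the only one of height $n$, so it is preserved. Therefore $\varsigma=1$. Since the $W_a$ are distinct, there are also $\gamma_a\in\Gamma$ such that
\[
g_\e\theta_a=\gamma_a\theta_a\qquad(1\leq a\leq m),
\]
where $\theta=\theta_\e$.

If $\ell=0$ there is nothing more to prove. If $\ell=1$, then $\theta_1$ spans $\R^\ell$ and $g_\e$ agrees with $\gamma_1$ there. If $\ell\geq2$, the points $\theta_a$ lie in the union of the $|\Gamma|$ subspaces
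\[
\{x\in\R^\ell:g_\e x=\gamma x\},\qquad\gamma\in\Gamma .
\]
By Lemma~\ref{lem:riesz}, one of these subspaces is $\R^\ell$. In all cases $g_\e$ agrees on $\R^\ell$ with an element of $\Gamma$. Being orthogonal, it belongs to $\Gamma\times O(N-\ell)$.
\end{proof}

\section{Nonexistence of other symmetry groups}\label{sec:non}
\begin{proof}[Proof of Theorem~\ref{thm:conv}]
It is enough to argue along an arbitrary sequence $\e\to0$. By Lemma~\ref{lem:dec}, we may write $u_\e=V_\x+\phi$, where $\x$ is admissible, $\phi\in\mathcal K_\x^\perp$ and $\|\phi\|\to0$.

The function $v_\e(x):=\delta_i^{s/2}u_\e(\xi_i+\delta_ix)$ converges weakly to $\sigma_iU$. It solves $-\Delta v_\e=\delta_i^{\e s/2}f_\e(v_\e)$ in domains which exhaust $\R^N$. Passing to the limit, we get $\delta_i^\e\to1$. So Lemma~\ref{lem:lin} applies.

Let $E=E_\e$ be the linear span of the centres $\xi_i$, and let $\ell:=\dim E\leq K$. Let $R$ be the reflection in a hyperplane containing $E$. Both $V_\x$ and $\mathcal K_\x$ are invariant under $R$. Hence the function $\psi:=u_\e-u_\e\circ R=\phi-\phi\circ R$ belongs to $\mathcal K_\x^\perp$. It satisfies
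\[
-\Delta\psi=a\psi,\qquad a:=\int_0^1f_\e'\big(V_\x+t\phi+(1-t)\phi\circ R\big)\,dt .
\]
By Lemma~\ref{lem:lin}, $\psi=0$ for small $\e$. This is uniform in $R$, because the lemma applies to any sequence of such reflections. These reflections generate $O(E^\perp)$, so $O(E^\perp)\subset\Sym(u_\e)$.

On the other hand, by the uniqueness in Lemma~\ref{lem:dec}, for small $\e$ every $g\in\Sym(u_\e)$ permutes the centres. So $g$ preserves $E$, and its restriction to $E$ is determined by this permutation. These restrictions form a finite subgroup $\Gamma$ of $O(E)$. Thus
\[
O(E^\perp)\subset\Sym(u_\e)\subset\Gamma\times O(E^\perp),
\]
and $\Sym(u_\e)$ projects onto $\Gamma$. It follows that $\Sym(u_\e)=\Gamma\times O(E^\perp)$.
\end{proof}

\appendix
\section{Some technical lemmas}
The first two lemmas are versions, with signs, of classical facts from \cite{Ba,BC}. The third is an elementary linking argument. We omit the index of the sequences.

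\begin{lemma}\label{lem:lin}
Let $\x$ be an admissible sequence, and let $\e\to0$ with $\delta_i^\e\to1$ for all $i$. Let $\|\phi_1\|+\|\phi_2\|\to0$, and put
\[
a:=\int_0^1f_\e'(V_\x+t\phi_1+(1-t)\phi_2)\,dt .
\]
Then the operator $\psi\mapsto\Pi^\perp(\psi-(-\Delta)^{-1}(a\psi))$ is eventually invertible on $\mathcal K_\x^\perp$, with bounded inverse along the sequence.
\end{lemma}

\begin{proof}
The maps $u\mapsto f_\e'(u)$ are uniformly continuous from bounded subsets of $L^{2^*}(\B)$ to $L^{N/2}(\B)$, uniformly in $\e$. Since $|V_\x|\leq C(\min_i\delta_i)^{-s/2}$ and $\delta_i^\e\to1$, we have $|f_\e'(V_\x)-f_0'(V_\x)|_{N/2}\to0$. Using also \eqref{adm}, we get
\[
\Big|a-p\sum_iU_i^{p-1}\Big|_{N/2}\to0 .
\]

The operator is a compact perturbation of the identity, so it suffices to bound it from below. If no such bound holds, there are $\psi\in\mathcal K_\x^\perp$ with $\|\psi\|=1$ and
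\begin{equation}\label{lin}
\psi-(-\Delta)^{-1}(a\psi)=\sum_{i,l}c_{il}PZ_i^l+o(1).
\end{equation}
The $c_{il}$ are bounded. Along a subsequence, $c_{il}\to\bar c_{il}$, and $\delta_i^{s/2}\psi(\xi_i+\delta_i\,\cdot)$ converges weakly in $D^{1,2}(\R^N)$ to some $\psi_i$. This limit is orthogonal to all the $Z^l$. By \eqref{adm} the other bubbles disappear in the limit, and
\[
-\Delta\psi_i-pU^{p-1}\psi_i=-\sum_l\bar c_{il}\Delta Z^l .
\]
Testing with $Z^l$ gives $\bar c_{il}=0$. So $\psi_i$ is in the kernel, and hence $\psi_i=0$. It follows that $\int U_i^{p-1}\psi^2\to0$ for every $i$. Testing \eqref{lin} with $\psi$ then gives $1=o(1)$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:dec}
Let $u-V_\x\to0$ in $H^1_0(\B)$ for an admissible sequence $\x$. Then there is an admissible sequence $\x'$ such that
\[
u-V_{\x'}\in\mathcal K_{\x'}^\perp\quad\text{eventually},\qquad\|u-V_{\x'}\|\to0 .
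\]
Two sequences with these properties eventually coincide, up to the order of the bubbles.
\end{lemma}

\begin{proof}
For $d=(d_i^0,d_i')_i\in(\R\times\R^N)^K$, let $\x(d)$ have the signs of $\x$ and the parameters $(e^{d_i^0}\delta_i,\xi_i+\delta_id_i')$. Put
\[
\Lambda(d):=\big(\langle u-V_{\x(d)},PZ_i^l(d)\rangle\big)_{i,l}.
\]
Then $\Lambda(0)\to0$. For $|d|\leq r\le1$, the Jacobian of $\Lambda$ equals $-\operatorname{diag}(\sigma_i\|Z^l\|^2)+O(r)+o(1)$. So, for a fixed small $r$, the map $\Lambda$ eventually has exactly one zero in $\{|d|\leq r\}$, and this zero tends to $0$. This gives $\x'$.

Let $\x''$ be any admissible sequence with $u-V_{\x''}\to0$. Rescale at the $i$-th bubble of $\x$, and pass to a subsequence. The weak limit of the rescaled $V_{\x''}$ is $\sigma_iU$. By \eqref{adm}, at most one bubble of $\x''$ has a nonzero weak limit. So exactly one of them converges to $\sigma_iU$. Exchanging the roles of $\x$ and $\x''$ shows that this correspondence is a bijection. After reordering, $\x''=\x(d)$ with $d\to0$. The uniqueness of the zero of $\Lambda$ concludes the proof.
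\end{proof}

\begin{lemma}\label{lem:link}
Let $Y$ be a closed Euclidean ball centred at $0$. Let $\mathcal Z$ be a product of compact manifolds with possibly empty boundary, and let $z^*$ be an interior point of $\mathcal Z$. Suppose that $F$ is $C^1$ near $Y\times\mathcal Z$, and that
\[
v\cdot\nabla_vF>0\ \text{ on }\partial Y\times\mathcal Z,\qquad
\max_{Y\times\partial\mathcal Z}F<c_0:=\min_{Y\times\{z^*\}}F .
\]
Then $F$ has a critical point in the interior of $Y\times\mathcal Z$.
\end{lemma}

\begin{proof}
Suppose not. Choose $c_1<c_2<c_0$ with $c_1>\max_{Y\times\partial\mathcal Z}F$. Then $\nabla F\neq0$ on the compact set $\{F\geq c_1\}$. A smooth vector field close to $-\nabla F$ strictly decreases $F$ on this set and points inwards along $\partial Y\times\mathcal Z$. Multiply it by a smooth nonnegative function of $F$ which vanishes for $F\leq c_1$ and equals $1$ for $F\geq c_2$.

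The resulting flow $\Phi_t$ preserves $Y\times\mathcal Z$ for $t\geq0$ and fixes $Y\times\partial\mathcal Z$. For some $T>0$ it maps $Y\times\mathcal Z$ into $\{F<c_0\}$. Hence the map which sends $z\in\mathcal Z$ to the $\mathcal Z$-component of $\Phi_T(0,z)$ omits $z^*$. But this map is homotopic to the identity relative to $\partial\mathcal Z$. So its degree modulo $2$ at $z^*$ is one, a contradiction.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AP} A. Aftalion, F. Pacella, \emph{Qualitative properties of nodal solutions of semilinear elliptic equations in radially symmetric domains}, C. R. Math. Acad. Sci. Paris 339 (2004).
\bibitem{AMPW} W. Ao, M. Musso, F. Pacard, J. Wei, \emph{Solutions without any symmetry for semilinear elliptic problems}, J. Funct. Anal. 270 (2016).
\bibitem{Ba} A. Bahri, \emph{Critical points at infinity in some variational problems}, Pitman Res. Notes Math. 182, Longman, 1989.
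\bibitem{BC} A. Bahri, J.-M. Coron, \emph{On a nonlinear elliptic equation involving the critical Sobolev exponent: the effect of the topology of the domain}, Comm. Pure Appl. Math. 41 (1988).
\bibitem{BDP} T. Bartsch, T. D'Aprile, A. Pistoia, \emph{On the profile of sign-changing solutions of an almost critical problem in the ball}, Bull. Lond. Math. Soc. 45 (2013).
\bibitem{BDP2} T. Bartsch, T. D'Aprile, A. Pistoia, \emph{Multi-bubble nodal solutions for slightly subcritical elliptic problems in domains with symmetries}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 30 (2013).
\bibitem{BMP} T. Bartsch, A. M. Micheletti, A. Pistoia, \emph{On the existence and the profile of nodal solutions of elliptic equations involving critical growth}, Calc. Var. Partial Differential Equations 26 (2006).
\bibitem{BWW} T. Bartsch, T. Weth, M. Willem, \emph{Partial symmetry of least energy nodal solutions to some variational problems}, J. Anal. Math. 96 (2005).
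\bibitem{BE} G. Bianchi, H. Egnell, \emph{A note on the Sobolev inequality}, J. Funct. Anal. 100 (1991).
\bibitem{GMP} Y. Ge, M. Musso, A. Pistoia, \emph{Sign changing tower of bubbles for an elliptic problem at the critical exponent in pierced non-symmetric domains}, Comm. Partial Differential Equations 35 (2010).
\bibitem{GNN} B. Gidas, W.-M. Ni, L. Nirenberg, \emph{Symmetry and related properties via the maximum principle}, Comm. Math. Phys. 68 (1979).
\bibitem{KS} A. B. J. Kuijlaars, E. B. Saff, \emph{Asymptotics for minimal discrete energy on the sphere}, Trans. Amer. Math. Soc. 350 (1998).
\bibitem{MuPi} M. Musso, A. Pistoia, \emph{Tower of bubbles for almost critical problems in general domains}, J. Math. Pures Appl. 93 (2010).
\bibitem{MRV} M. Musso, S. Rocci, G. Vaira, \emph{Nodal cluster solutions for the Brezis--Nirenberg problem in dimensions $N\geq7$}, Calc. Var. Partial Differential Equations 63 (2024).
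\bibitem{PaW} F. Pacella, T. Weth, \emph{Symmetry of solutions to semilinear elliptic equations via Morse index}, Proc. Amer. Math. Soc. 135 (2007).
\bibitem{PWY} S. Peng, C. Wang, S. Yan, \emph{Construction of solutions via local Pohozaev identities}, J. Funct. Anal. 274 (2018).
\bibitem{PRV2} A. Pistoia, G. M. Rago, G. Vaira, \emph{Sign-changing multi-bubble solutions for the Brezis--Nirenberg problem in four dimensions}, arXiv:2608.21239.
\bibitem{PRV3} A. Pistoia, G. M. Rago, G. Vaira, \emph{One bubble against a ring: new sign-changing solutions of the Brezis--Nirenberg problem}, arXiv:2610.26107.
\bibitem{PW} A. Pistoia, T. Weth, \emph{Sign changing bubble tower solutions in a slightly subcritical semilinear Dirichlet problem}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 24 (2007).
\bibitem{Ra} G. M. Rago, \emph{Sign-changing bubbling solutions on polygons for the Brezis--Nirenberg problem in high dimensions}, arXiv:2610.26180.
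\bibitem{RVW} G. M. Rago, G. Vaira, Y. Wu, \emph{A sharp dimensional threshold for polygonal bubbling in an almost critical problem}, arXiv:2611.27859.
\bibitem{R} O. Rey, \emph{The role of the Green's function in a non-linear elliptic equation involving the critical Sobolev exponent}, J. Funct. Anal. 89 (1990).
\end{thebibliography}

\end{document}
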